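\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{prob}[conj]{Problem}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp directed versions of the Sauer--Spencer Theorem\\ for every maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimum semi-degree that forces a large digraph to contain all spanning digraphs of bounded degree, both with and without $2$-cycles. Fix positive integers $\Delta$ and $d$, and let $D$ be a digraph of sufficiently large order $n$. If $\delta^0(D)\geq\frac{\Delta n-1}{\Delta+1}$, then $D$ contains every oriented graph of order $n$ and maximum degree at most $\Delta$. If $\delta^0(D)\geq\frac{(2d+1)n-d-2}{2d+2}$, then $D$ contains every digraph of order $n$ and maximum degree at most $2d$. Both bounds are best possible for every large $n$.

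The first result is a directed form of the Bollob\'as--Eldridge--Catlin conjecture for bounded degree. It generalizes both Treglown's directed Hajnal--Szemer\'edi theorem and a recent theorem of Lin and Yang on graphs. The second extends the bound $(3n-3)/4$ of Wang and Yan from cycle-factors to every $d$.
\end{abstract}

\section{Introduction}

All graphs and digraphs in this paper are finite and have no loops or parallel edges or arcs. A digraph may contain $2$-cycles; if it has none, it is an \emph{oriented graph}. The \emph{degree} of a vertex in a digraph is the sum of its out-degree and in-degree, and $\Delta(D)$ and $\delta(D)$ are the largest and smallest degrees in $D$. The \emph{minimum semi-degree} $\delta^0(D)$ is the least of all out-degrees and in-degrees. We write $K_r^*$ for the complete digraph of order $r$. A \emph{$T$-factor} is a family of disjoint copies of $T$ covering all vertices, and a \emph{cycle-factor} is such a family of directed cycles.

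In 1978, Sauer and Spencer gave a degree condition that forces all spanning subgraphs of a given maximum degree.

\begin{Thm}[\cite{SS}]\label{A}
A graph $G$ of order $n$ with $\delta(G)>(1-\frac1{2\Delta})n-1$ contains every graph of order $n$ and maximum degree at most $\Delta$.
\end{Thm}

Bollob\'as and Eldridge, and independently Catlin, predicted the sharp bound.

\begin{conj}[\cite{BE,Cat}]\label{BEC}
A graph $G$ of order $n$ with $\delta(G)\geq\frac{\Delta n-1}{\Delta+1}$ contains every graph of order $n$ and maximum degree at most $\Delta$.
\end{conj}

For $K_{\Delta+1}$-factors this is the theorem of Hajnal and Szemer\'edi \cite{HS}. Aigner and Brandt \cite{AB} settled the case $\Delta=2$. For large $n$, Csaba, Shokoufandeh and Szemer\'edi \cite{CSS} settled $\Delta=3$, and Csaba \cite{Cs} treated bipartite graphs of bounded degree. Kun \cite{Kun} announced an asymptotic version in 2009. Very recently, Lin and Yang obtained the following.

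\begin{Thm}[\cite{LY}]\label{B}
For each fixed $\Delta$, Conjecture \ref{BEC} holds for all sufficiently large $n$.
\end{Thm}

For digraphs, sharp bounds were known for particular spanning structures. Wang and Yan proved a directed version of Theorem \ref{A} for cycle-factors. Their theorem concerns cycles through a prescribed vertex set, and we quote its spanning case.

\begin{Thm}[\cite{WY}]\label{C}
A digraph $D$ of order $n$ with $\delta^0(D)\geq(3n-3)/4$ contains every cycle-factor of order $n$.
\end{Thm}

They conjectured that $2n/3$ suffices if no cycle has length two. Molla and Treglown \cite{MT} showed that $\delta^0(D)\geq(n+t)/2+o(n)$ forces every spanning union of $t$ arbitrarily oriented cycles. For tournaments, Treglown extended the Hajnal--Szemer\'edi theorem as follows. (The case $r=2$ follows from Dirac's theorem.)

\begin{Thm}[\cite{Tr}]\label{D}
Let $T$ be a tournament of order $r\geq2$, and let $n$ be a sufficiently large multiple of $r$. Every digraph $D$ of order $n$ with $\delta^0(D)\geq(1-1/r)n$ has a $T$-factor.
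\end{Thm}

We remove all restrictions on the structure of the spanning digraph.

\begin{thm}\label{main1}
For every $\Delta\geq1$ there is $n_0$ such that each digraph $D$ of order $n\geq n_0$ with
\[\delta^0(D)\geq\frac{\Delta n-1}{\Delta+1}\]
contains every oriented graph $H$ of order $n$ with $\Delta(H)\leq\Delta$.
\end{thm}

\begin{thm}\label{main2}
For every $d\geq1$ there is $n_0$ such that each digraph $D$ of order $n\geq n_0$ with
\[\delta^0(D)\geq\frac{(2d+1)n-d-2}{2d+2}\]
contains every digraph $H$ of order $n$ with $\Delta(H)\leq2d$.
\end{thm}

Neither bound can be lowered for any large $n$ (see Section \ref{remark}). For symmetric $D$, Theorem \ref{main1} is Theorem \ref{B}, which we do not use. Applying Theorem \ref{B} to the graph formed by the $2$-cycles of $D$ would only give the coefficient $1-\frac1{2\Delta+2}$ in place of $1-\frac1{\Delta+1}$. Theorem \ref{main1} also generalizes Theorem \ref{D}, which we do use, and for $\Delta=2$ it gives the spanning case of the conjecture of Wang and Yan for large $n$. For $d=1$, the bound in Theorem \ref{main2} is exactly that of Theorem \ref{C}.

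The full degree conditions are needed only if almost all of $H$ consists of complete components.

\begin{thm}\label{main3}
For every $r\geq2$ and $\mu>0$ there are $\eps>0$ and $n_0$ with the following property. Let $H$ and $D$ be digraphs of order $n\geq n_0$. Then $D$ contains $H$ in each of the following cases.

(i) $H$ is oriented, $\Delta(H)\leq r-1$, at least $\mu n$ vertices of $H$ lie in no tournament of order $r$, and $\delta^0(D)\geq(1-\frac1r-\eps)n$.

(ii) $\Delta(H)\leq2r-2$, at least $\mu n$ vertices of $H$ lie in no $K_r^*$, and $\delta^0(D)\geq(1-\frac1{2r}-\eps)n$.
\end{thm}

Table \ref{tab} lists the sharp bounds mentioned above. The last two rows require $n$ to be large, except for the Hajnal--Szemer\'edi theorem.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|}
\hline
$H$ & graph & oriented graph & digraph\\
\hline
$2$-factor & $\frac{2n-1}{3}$ \cite{AB} & see last row, $\Delta=2$ & $\frac{3n-3}{4}$ \cite{WY}\\
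\hline
$K_r$- or $T$-factor & $(1-\frac1r)n$ \cite{HS} & $(1-\frac1r)n$ \cite{Tr} & \\
\hline
degree $\leq\Delta$ or $2d$ & $\frac{\Delta n-1}{\Delta+1}$ \cite{LY} & $\frac{\Delta n-1}{\Delta+1}$ (\textbf{Thm.~\ref{main1}}) & $\frac{(2d+1)n-d-2}{2d+2}$ (\textbf{Thm.~\ref{main2}})\\
\hline
\end{tabular}
\caption{Minimum (semi-)degree conditions forcing $H$.}\label{tab}
\end{table}

The proofs have two main ingredients. The first is a random greedy embedding in which the vertices of $D$ carry priorities. Brouwer's fixed point theorem supplies priorities under which almost every vertex gets used (Lemma \ref{almost}). The second is an extension of the Hajnal--Szemer\'edi theorem in which several colour classes are replaced by one degenerate set (Lemma \ref{partition}). It lets us place the few non-complete components of $H$ in a nearly extremal $D$, whatever their orientation.

Section \ref{prep} puts the two problems in a common form and states the results that we quote. Section \ref{lemmas} contains the lemmas. We prove Theorem \ref{main3} in Section \ref{proof3} and Theorems \ref{main1} and \ref{main2} in Section \ref{proof12}. Section \ref{remark} deals with sharpness.

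\section{Preparation}\label{prep}

Two vertices of a digraph are \emph{neighbours} if some arc joins them. We write $N(v)$ for the set of neighbours of $v$, and measure distances in the underlying graph. The number of arcs, in both directions, between $v$ and a set $Z$ is $d(v,Z)$. A vertex set is \emph{acyclic} if it spans no directed cycle, $2$-cycles included. It is \emph{$j$-degenerate} if each of its nonempty subsets $Z$ has a vertex $v$ with $d(v,Z)\leq j$. Equivalently, it can be ordered so that every vertex has at most $j$ arcs to or from earlier vertices. The notation $\alpha\ll\beta$ means that $\alpha$ is positive and sufficiently small in terms of $\beta$.

Fix $r\geq2$. Let $H$ and $D$ have order $n$, and put $V=V(D)$. We treat two settings together.

$\bullet$ In the \emph{oriented setting}, $H$ is oriented, $\Delta(H)\leq r-1$ and $\omega=1$.

$\bullet$ In the \emph{general setting}, $\Delta(H)\leq2r-2$ and $\omega=1/2$.

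\noindent Thus $r=\Delta+1$ in Theorem \ref{main1} and $r=d+1$ in Theorem \ref{main2}. The \emph{weight} $w(u,v)\in\{0,\frac12,1\}$ is $\omega$ times the number of arcs of $H$ between $u$ and $v$, and $w(v,Z)=\sum_{u\in Z}w(u,v)$. In both settings $w(v,V(H))\leq r-1$ and $|N(v)|\leq2r-2$. A vertex is \emph{full} if it has $r-1$ neighbours, each joined to it with weight $1$. A \emph{block} is a set of $r$ vertices in which every pair has weight $1$. Each block is a component of $H$: a tournament in the oriented setting, and a $K_r^*$ in the general setting.

For $x\in V$ let $F^+(x)=V\setminus N_D^+(x)$ and $F^-(x)=V\setminus N_D^-(x)$. Both sets contain $x$. For neighbours $u,v$ in $H$, let $F_{uv}(x)$ be the set of vertices that are forbidden for $v$ when $u$ is mapped to $x$. According to the arcs between $u$ and $v$, it is $F^+(x)$, $F^-(x)$ or their union. The letter $m$ always denotes a number such that $\delta^0(D)\geq n-\omega m$. Then
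\begin{equation}\label{forb}
|F_{uv}(x)|\leq w(u,v)m,\qquad\text{and}\qquad y\in F_{uv}(x)\iff x\in F_{vu}(y).
\end{equation}

A \emph{partial embedding} is an injection $\phi$ from a set $\dom\phi\subseteq V(H)$ to $V$ that maps arcs to arcs. The vertices in its image are \emph{used}. The \emph{candidate set} of $v\in V(H)$ is
\[A_\phi(v)=V\setminus\bigcup_{u\in N(v)\cap\dom\phi}F_{uv}(\phi(u)).\]
It may contain used vertices. Every candidate set belongs to the family $\mathcal A$ of complements of unions of at most $(r-1)/\omega$ sets $F^\pm(x)$. Note that $|\mathcal A|\leq(2n+1)^{2r}$, and that $|A|\geq n-(r-1)m$ for all $A\in\mathcal A$.

Besides Theorem \ref{D}, we quote two results. Part (i) of the first is \cite[Theorem 5.3]{Tr}. Part (ii) is its combination with \cite[Theorem 5.1]{Tr}, as in Section 5 of that paper.

\begin{Thm}[\cite{Tr}]\label{E}
For $q\geq3$ and $\gamma>0$ there are $\eps>0$ and $\ell$ such that the following holds for large $N$. Let $T$ be a tournament of order $q$. Let $D$ be a digraph of order $N$ with $\delta^0(D)\geq(1-1/q-\eps)N$, in which every set of at least $N/q$ vertices spans more than $\gamma N^2$ arcs.

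(i) Disjoint copies of $T$ cover all but at most $\ell$ vertices of $D$.

(ii) If $q$ divides $N$, then $D$ has a $T$-factor, unless $T$ is the cyclic triangle and $V(D)$ splits into three sets of size $N/3$, each missing at most $\gamma N^2$ arcs.
\end{Thm}

The second is the theorem of Czygrinow, DeBiasio, Kierstead and Molla on transitive tournament factors, stated for the complement. For symmetric digraphs it is the Hajnal--Szemer\'edi theorem.

\begin{Thm}[\cite{CDKM}]\label{F}
Every digraph $J$ of order $bk$ with $\Delta(J)\leq2b-1$ has a partition into $b$ acyclic sets of size $k$.
\end{Thm}

\section{Lemmas}\label{lemmas}

We begin with a weighted form of the familiar random ordering argument for finding large degenerate subgraphs (compare \cite{AKS}).

\begin{lem}\label{order}
Let $v\in V(H)$ and $Z\subseteq N(v)$. Order $Z\cup\{v\}$ uniformly at random, and let $b$ be the total weight between $v$ and the vertices preceding it.

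(i) For every real $z$ we have $\PP(b<z)\geq\min\{1,z/(w(v,Z)+1)\}$.

(ii) There is $c=c(r)>0$ such that $\PP(b<z)\geq z/r+c$ whenever $v$ is not full and $0<z\leq r-1$.
\end{lem}

\begin{proof}
(i) We may assume $0<z\leq w(v,Z)+1$. Represent $v$ by an interval of length $1$ and each $u\in Z$ by an interval of length $w(u,v)\leq1$. Lay the intervals end to end from $0$ in the random order, so that the interval of $v$ starts at $b$. If $u$ and $v$ are transposed, then $v$ starts no later than $u$ did before. Hence each interval starts before $z$ with probability at most $\PP(b<z)$. The intervals starting before $z$ have total length at least $z$. Taking expectations gives $(w(v,Z)+1)\PP(b<z)\geq z$.

(ii) Rounding $z$ up to a multiple of $1/2$ does not change $\PP(b<z)$. Only finitely many cases then remain, so it suffices to show $\PP(b<z)>z/r$. If $w(v,Z)<r-1$, this follows from (i). Otherwise some $u\in Z$ has $w(u,v)=1/2$, and so $b=z-1/2$ with positive probability. In that event the intervals starting before $z$ have total length $z+1/2$, so the inequality in (i) is strict.
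\end{proof}

The next lemma is the core of the paper. Let $\phi_0$ be a partial embedding, let $U=V(H)\setminus\dom\phi_0$, and let $X\neq\emptyset$ be the set of unused vertices. Let $I\subseteq U$ be an independent set with no neighbour in $\dom\phi_0$. Extend $\phi_0$ to a partial embedding $\psi$ by a uniformly random injection $I\to X$. Independently, order $U\setminus I$ uniformly at random, and let $b_v$ be the total weight between $v$ and its predecessors. For $S\subseteq X$ define
\begin{equation}\label{gdef}
g(v,S)=\begin{cases}
|S|/|X|,& v\in I,\\
\PP\big(|A_\psi(v)\cap S|>b_vm+\eta n\big),& v\in U\setminus I.
\end{cases}
\end{equation}
Informally, $g(v,S)$ is the probability that we can put $v$ into $S$, wherever its predecessors have been put. A condition of Hall type on these numbers is enough for an almost spanning embedding.

\begin{lem}\label{almost}
Let $0<\eta<1$ and $1/n\ll\eta,1/r$. Suppose that
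\begin{equation}\label{hall}
\sum_{v\in U}g(v,S)\geq|S|\quad\text{for every $S\subseteq X$ with $|S|>\eta n$.}
\end{equation}
Then $\phi_0$ extends to a partial embedding that leaves at most $6\eta n$ vertices unused.
\end{lem}

\begin{proof}
Put $M=\lceil1/\eta\rceil$ and $K=4/\eta^3$. Given priorities $\pi\in[0,M]^X$, let $\lambda(x)=K^{\pi_x}$ and $\lambda(Y)=\sum_{x\in Y}\lambda(x)$. Start from $\phi=\psi$ and perform the following step $Mn$ times.

\begin{quote}
Pick $v\in V(H)$ uniformly at random, independently of the past. If $v\in\dom\phi$, do nothing. Otherwise let $Y$ be the set of unused vertices in $A_\phi(v)$. Map $v$ to $x\in Y$ with probability $\lambda(x)/(n+\lambda(Y))$, and with the remaining probability do nothing.
\end{quote}

\begin{clm}\label{conc}
There is $c'=c'(r,\eta)>0$ with the following property. For every $\pi$ and every $S'\subseteq X$, the number $f$ of vertices of $S'$ that are unused at the end satisfies $\PP(f\leq\EE f-\eta^2n/2)\leq e^{-c'n}$.
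\end{clm}

\begin{proof}
Say that two partial embeddings \emph{disagree} at $v$ if exactly one is defined at $v$ or their values at $v$ differ. Suppose that they disagree at $j$ vertices, and perform one step on both with the same $v$. Only a disagreement at $v$ can be created, and only if $v$ is unembedded in both. The probability that $v$ has a neighbour at which they disagree is at most $2rj/n$. If it has none, the two sets $Y,Y'$ differ in at most $2j$ vertices. The outcomes can then be coupled to agree with probability at least
\[\frac{n+\lambda(Y\cap Y')}{n+\lambda(Y\cup Y')}\geq1-\frac{2jK^M}{n}.\]
So one step multiplies the expected number of disagreements by at most $1+(2r+2K^M)/n$. All the steps together multiply it by at most $\Lambda=\exp(M(2r+2K^M))$. The two final values of $f$ differ by at most the final number of disagreements.

Now expose the images of the vertices of $I$ one by one, and then the $Mn$ steps. Two outcomes of a step give partial embeddings with at most two disagreements. Two possible images $x,x'$ of a vertex of $I$ give maps $\psi$ with at most two disagreements, if we couple the rest of the injection by transposing $x$ and $x'$. Hence the exposure martingale of $f$ has at most $(M+1)n$ differences, each bounded by $2\Lambda$. Azuma's inequality proves the claim.
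\end{proof}

Let $\sigma_x(\pi)$ be the probability that $x\in X$ is unused at the end. This is a continuous function of $\pi$. By Brouwer's theorem, the map of $[0,M]^X$ to itself given by
\[\pi_x\longmapsto\min\big\{M,\max\{0,\pi_x+\sigma_x(\pi)-\eta\}\big\}\]
has a fixed point. We use this $\pi$ from now on. It satisfies
\begin{equation}\label{fix}
\pi_x>0\ \Longrightarrow\ \sigma_x\geq\eta,\qquad\qquad \pi_x<M\ \Longrightarrow\ \sigma_x\leq\eta.
\end{equation}
Choose $j\in\{1,\ldots,M\}$ such that $Z=\{x:j-1<\pi_x<j\}$ has size at most $\eta n$. Put $S=\{x:\pi_x\geq j\}$ and $R=\{x:\pi_x\leq j-1\}$.

Let $\mathcal E$ be the event that, for every $A\in\mathcal A$ with $|A\cap S|>\eta n$, at least $\eta^2n/2$ vertices of $A\cap S$ are unused at the end. By (\ref{fix}), Claim \ref{conc} and the union bound, $\PP(\mathcal E)\geq1-\eta$.

Imagine that the sequence of picks continues for ever. The first picks order $U\setminus I$ uniformly and independently of $\psi$, and we use this order to define $b_v$. Fix $v\in U\setminus I$. It is missed by the first $Mn$ picks with probability at most $e^{-M}\leq\eta$. So, with probability at least $g(v,S)-2\eta$, the vertex $v$ is picked, $\mathcal E$ holds, and $|A_\psi(v)\cap S|>b_vm+\eta n$. In that event, (\ref{forb}) gives $|A_\phi(v)\cap S|>\eta n$ at the first pick of $v$, and therefore $|Y\cap S|\geq\eta^2n/2$ in that step.

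Whether this last inequality holds is known before the image of $v$ is chosen. When it holds, the conditional probability that $v$ is mapped to $R$ or left unembedded in that step is at most
\[\frac{n+K^{j-1}n}{K^j\eta^2n/2}\leq\frac4{K\eta^2}=\eta.\]
Thus $v$ is mapped into $S\cup Z$ with probability at least $g(v,S)-3\eta$. The same is trivially true for $v\in I$.

By (\ref{hall}) we have $\sum_vg(v,S)\geq|S|-\eta n$, whatever the size of $S$. Hence the expected number of unused vertices in $S\cup Z$ is at most $|Z|+4\eta n\leq5\eta n$. By (\ref{fix}), the expected number in $R$ is at most $\eta n$. Some outcome is therefore as required.
\end{proof}

To embed the last vertices we prepare exchanges of the Sauer--Spencer kind in advance, following the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

\begin{lem}\label{absorb}
Let $1/n\ll\eps\ll\eta\ll\beta\ll\mu,1/r$ and $m=(1/r+2\eps)n$. Suppose that at least $\mu n$ vertices of $H$ lie outside blocks. Then there is a partial embedding $\phi_0$ with $|\dom\phi_0|\leq\beta n$ such that $D$ contains $H$ whenever some extension of $\phi_0$ leaves at most $6\eta n$ vertices unused.
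\end{lem}

\begin{proof}
Let $a$ be a vertex outside the blocks. We claim that each nonempty $Z\subseteq N(a)$ has a vertex $u$ with $2w(u,a)+w(u,Z)<r$. Otherwise, since $w(u,a)+w(u,Z)\leq r-1$, every $u\in Z$ has $w(u,a)=1$ and $w(u,Z)=r-2$. This forces $|Z|=r-1$ and makes $Z\cup\{a\}$ a block. The claim lets us order $N(a)$ so that
\begin{equation}\label{star}
2w(u,a)+w(u,\{u'\in N(a):u'\text{ precedes }u\})\leq r-\tfrac12\qquad(u\in N(a)).
\end{equation}

Choose $t=\lfloor\beta n/(2r)\rfloor$ vertices $a_1,\ldots,a_t$ outside the blocks, at mutual distance at least $4$. For $i=1,\ldots,t$ in turn, take a uniformly random map $N(a_i)\cup\{a_i\}\to V$. Keep it if it extends the partial embedding built so far, and discard it otherwise. Let $\phi_0$ be the result.

Fix $x\in V$ and $A\in\mathcal A$. Say that $i$ \emph{serves} $(x,A)$ if the $i$th map is kept, $\phi_0(a_i)\in A$ and $x\in A_{\phi_0}(a_i)$. To count such maps, first choose an unused image $y\in A$ for $a_i$. Then embed $N(a_i)$ in the order (\ref{star}). The image of $u$ must be unused and must avoid $F_{a_iu}(y)$, $F_{a_iu}(x)$ and the sets forbidden by its earlier neighbours in $N(a_i)$. Each vertex has at least $n-(r-\frac12)m-\beta n\geq n/(4r)$ choices. So $i$ serves $(x,A)$ with conditional probability at least $(4r)^{-2r}$, whatever happened earlier. By Chernoff's inequality and the union bound, we can fix $\phi_0$ so that every pair $(x,A)$ is served by more than $6\eta n$ indices.

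Let $\phi$ be an extension as in the statement. While there are an unembedded $v$ and an unused $x$, choose an index $i$, not chosen before, that serves $(x,A_\phi(v))$. Move $a_i$ to $x$ and map $v$ to $\phi_0(a_i)$. The neighbours of $a_i$ lie in $\dom\phi_0$ and are never moved, so the result is again a partial embedding. After at most $6\eta n$ repetitions all of $H$ is embedded.
\end{proof}

The last two lemmas concern partitions of a digraph $J$. Suppose that some disjoint acyclic sets, called \emph{classes}, are given. A vertex $x\notin Y$ is \emph{movable} to the class $Y$ if $Y+x$ is acyclic. If it is not, then it has an in-neighbour and an out-neighbour in $Y$. A class $X_1$ \emph{reaches} a vertex $z$ if there are distinct classes $X_1,\ldots,X_j$ and vertices $x_i\in X_i$ such that $x_j=z$ and $x_i$ is movable to $X_{i+1}$ for $i<j$. If in addition a vertex $x_0$ outside all classes is movable to $X_1$, we may replace each $X_i$ by $X_i-x_i+x_{i-1}$. This \emph{shift} inserts $x_0$ and releases $z$, and it preserves the sizes and acyclicity of the classes.

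The proof of the next lemma follows the proof of the Hajnal--Szemer\'edi theorem by Kierstead, Kostochka, Mydlarz and Szemer\'edi \cite{KK,KKMS} and its directed version in \cite{CDKM}. We give it in full because we need a different conclusion.

\begin{lem}\label{release}
Let $p,k\geq1$, and let $J$ be a digraph of order $pk+1$ with $\Delta(J)\leq2p$. Let $M$ be a nonempty vertex set containing all vertices of degree more than $2p-2$. If $J-v$ has a partition into $p$ acyclic $k$-sets for some vertex $v$, then it has one for some $v\in M$.
\end{lem}

\begin{proof}
Suppose not. Call a class \emph{accessible} if it reaches a vertex of $M$. Choose $v$ and the partition so that the number $a$ of accessible classes is maximum. Since $v\notin M$, we have $a\geq1$. Put $b=p-a$, and let $Z$ consist of $v$ and the inaccessible classes, so that $|Z|=bk+1$. No $z\in Z$ lies in $M$ or is movable to an accessible class; for $z=v$ this is because a shift would release a vertex of $M$. Hence $d(z,Z)\leq2b-2$. In particular $b\geq1$, and by Theorem \ref{F} each set $Z-z$ has a partition into $b$ acyclic $k$-sets.

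An accessible class $W$ is \emph{terminal} if every other accessible class reaches $M$ without using $W$. Let $t$ be the number of terminal classes. An arc between $z\in Z$ and a vertex $x$ of a terminal class $W$ is \emph{vital} if it is the only arc from $z$ to $W$ or the only arc from $W$ to $z$.

Given such an arc, replace $W$ by the acyclic set $W-x+z$ and repartition $Z-z$. This gives a partition of $J-x$. It follows that $x\notin M$ and that $x$ is not movable to any other accessible class. Therefore
\begin{equation}\label{v1}
d(x,Z)\leq2p-2-2(a-1)=2b.
\end{equation}
It also follows that the accessibility of $W$ did not rely on $x$, so $W-x+z$ and the other $a-1$ classes are accessible in the new partition. By the maximality of $a$, the set $W-x+z+z'$ spans a cycle for every $z'\in Z-z$.

Let $P$ be the set of tails of vital arcs entering $x$, and $P'$ the set of heads of vital arcs leaving $x$. Take $z\in P$ and $z'\in(P\cup P')-z$. A cycle in $W-x+z+z'$ contains both $z$ and $z'$, and $z$ has no out-neighbour in $W-x$, so $zz'$ is an arc. Thus each $z\in P$ sends arcs to all of $(P\cup P')-z$ and receives arcs from all of $P-z$. Together with the symmetric statement for $P'$, this gives
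\begin{equation}\label{v2}
|P|+|P'|\leq d(z,Z)+2\qquad(z\in P\cup P').
\end{equation}

We next find a terminal class $W$ with $d(x,Z)\leq2b+2t$ for all $x\in W$. If $t=a$, any accessible class will do. Otherwise list the accessible classes as $X_1,\ldots,X_a$, in nondecreasing order of the number of classes they need in order to reach $M$. Let $X_l$ be the last nonterminal one, and let $W\neq X_l$ be an accessible class that cannot reach $M$ without $X_l$. Each of $X_1,\ldots,X_{l-1}$ reaches $M$ without $X_l$. So $W$ comes after $X_l$ and is terminal. Moreover $W$ misses $M$, and none of its vertices is movable to any of $X_1,\ldots,X_{l-1}$. Hence $d(x,Z)\leq2p-2-2(l-1)\leq2b+2t$ for $x\in W$, because $a-l\leq t$.

Let each $z\in Z$ divide one unit of charge equally among its out-neighbours in $W$, and another unit among its in-neighbours in $W$. An end of a vital arc receives at most $2b$ by (\ref{v1}). Any other vertex of $W$ receives at most $1/2$ per arc, so at most $b+t$. The total charge exceeds $2bk$, and therefore $t>b$.

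Finally, consider $z\in Z$ and write $e=d(z,Z)+2\leq2b$. The numbers $d(z,X_i)-2$ are nonnegative and sum to at most $2b-e$. If $X_i$ is terminal, at least $2-(d(z,X_i)-2)$ arcs between $z$ and $X_i$ are vital. So $z$ is incident with at least $2t-2b+e$ vital arcs. Let $z$ send charge $1/e$ along each of them. Then $z$ sends at least $1+(2t-2b)/(2b)=t/b$, and the total exceeds $tk$. But by (\ref{v2}), each of the $tk$ vertices in terminal classes receives at most $1$, a contradiction.
\end{proof}

A \emph{$(p,q)$-partition} of $J$ is a partition of $V(J)$ into acyclic sets $I_1,\ldots,I_p$ and a $(2q-1)$-degenerate set $R$. Empty sets are allowed.

\begin{lem}\label{partition}
Let $r=p+q$ with $p\geq0$ and $q\geq1$, let $k\geq1$, and let $J$ be a digraph with $\Delta(J)\leq2r-2$.

(i) If $J$ has order $rk$ or $rk-1$, it has a $(p,q)$-partition with $|I_i|=k$ for all $i$.

(ii) If $J$ has order $rk-1$ and $p\geq1$, it also has one with $|I_1|=k-1$ and $|I_i|=k$ for $i>1$.
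\end{lem}

\begin{proof}
In this proof, degenerate means $(2q-1)$-degenerate. For a degenerate set $R$ let $C=\{u\in R:d(u,R)\geq2q-2\}$. Call $z\notin R$ \emph{addable} if $R+z$ is degenerate. If $z$ is not addable, then $R+z$ contains a subdigraph of minimum degree at least $2q$. It contains $z$, and its other vertices lie in $C$. So
\begin{equation}\label{add}
d(z,C)\geq2q\quad\text{whenever $z\notin R$ is not addable.}
\end{equation}

(i) By Theorem \ref{F}, applied after adding an isolated vertex if necessary, $J$ has $p$ disjoint acyclic $k$-sets. Choose such classes and a degenerate set $R$ disjoint from them so that $|R|$ is maximum and, subject to this, $R$ spans as few arcs as possible. Suppose that some vertex $v$ is left over. Then $|R|<qk$ and $v$ is not addable.

Call a class \emph{free} if it reaches a vertex $z$ with $d(z,R)\leq2q-3$. The vertex $v$ is not movable to a free class, since after a shift we could add $z$ to $R$. No $u\in C$ is movable to a free class, since after a shift we could replace $R$ by the degenerate set $R-u+z$, which spans fewer arcs. By definition, no vertex of a non-free class is movable to a free class.

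Let $p'$ be the number of non-free classes, and let $J'$ be induced by these classes and $v$. Every vertex of $C\cup V(J')$ has at least two arcs to or from each free class, and at least $2q-2$ arcs to or from $R$. So it has at most $2p'$ arcs to or from $V(J')$. By (\ref{add}), the vertices of $J'$ that are not addable have degree at most $2p'-2$ in $J'$. As $v$ is one of them, $p'\geq1$.

Let $M$ be the set of addable vertices of $J'$. If $M$ were empty, counting the arcs between $J'$ and $C$ would give $2q(p'k+1)\leq2p'|C|<2p'qk$. So Lemma \ref{release} applies, and $J'-z$ has a partition into $p'$ acyclic $k$-sets for some addable $z$. Adding $z$ to $R$ contradicts the maximality of $|R|$.

(ii) Take the partition from (i), in which $|R|=qk-1$. Each vertex of $C$ has at most $2p$ arcs to or from the classes. If no vertex of the classes were addable, (\ref{add}) would give $2qpk\leq2p(qk-1)$. So we can move one vertex to $R$ and renumber the classes.
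\end{proof}

\section{Proof of Theorem \ref{main3}}\label{proof3}

Choose constants
\[1/n\ll\eps\ll\eta\ll\beta\ll\rho\ll\zeta\ll\mu,1/r,\]
and put $m=(1/r+2\eps)n$. Then $\delta^0(D)\geq n-\omega m$ in both settings. In this section the constants in $O(\cdot)$ depend only on $r$. Take $\phi_0$ from Lemma \ref{absorb}. By Lemma \ref{almost}, it suffices to find a set $I$ for which (\ref{hall}) holds.

If at least $\rho n$ vertices of $H$ are not full, let $I=\emptyset$.

Otherwise, at least $\mu n/2$ vertices outside the blocks have only full vertices within distance $2$. Choose $\lceil\rho n\rceil$ of them, called \emph{centres}, at mutual distance at least $5$ and at distance at least $4$ from $\dom\phi_0$. Each centre has two nonadjacent neighbours, since it would otherwise lie in a block. Let $I$ consist of one such pair for each centre. Then $I$ is independent and has no neighbour in $\dom\phi_0$. Every vertex with a neighbour in $I$ is full, has at most two neighbours in $I$, and has none in $\dom\phi_0$.

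Fix $S\subseteq X$ with $|S|>\eta n$, and put
\[\theta=\frac{|S|}{n},\qquad z_0=\frac{|S|-\eta n}{m}=r\theta-O(\eta),\qquad z_v=\frac{|A_\psi(v)\cap S|-\eta n}{m}.\]
For $v\in U\setminus I$ we have
\begin{equation}\label{zv}
g(v,S)=\PP(b_v<z_v)\qquad\text{and}\qquad z_0-w(v,\dom\psi)\leq z_v\leq z_0.
\end{equation}
Call $v\in U\setminus I$ \emph{ordinary} if it has no neighbour in $\dom\psi$. All but $O(\rho)n$ vertices are ordinary, and they have $z_v=z_0$.

If $z_0>r-1$, then (\ref{zv}) gives $g(v,S)=1$ for all $v\in U\setminus I$. So each of the $|X|$ terms in (\ref{hall}) is at least $|S|/|X|$, and (\ref{hall}) holds. It also holds if $\theta\leq1/(4r)$, because every ordinary vertex has $g(v,S)\geq\PP(b_v=0)\geq1/(2r)$. We may thus assume that $\theta>1/(4r)$ and $z_0\leq r-1$.

Suppose that $I=\emptyset$. Then all but $O(\beta)n$ vertices are ordinary, and at least $\rho n$ vertices are not full. Lemma \ref{order} gives $\sum_vg(v,S)\geq\theta n+c\rho n-O(\beta)n\geq|S|$.

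From now on $I\neq\emptyset$. Let $v$ have exactly $j\in\{1,2\}$ neighbours in $I$. By (\ref{forb}), a fixed $y\in S$ is excluded from $A_\psi(v)$ by at most $m$ of the possible images of each of them. Hence
\begin{equation}\label{mean}
\EE z_v\geq r\theta(1-1/r)^j-O(\beta).
\end{equation}
If $j=1$, then Lemma \ref{order}(i) and $z_v\leq r-1$ give $g(v,S)\geq\EE z_v/(r-1)\geq\theta-O(\beta)$. The same bound holds for ordinary vertices by Lemma \ref{order}(i), and for vertices of $I$ by definition. Let $Q$ be the set of vertices with two neighbours in $I$. It contains the centres, so $|Q|\geq\rho n$. We have shown that
\begin{equation}\label{gain}
\sum_{v\in U}g(v,S)\geq|S|-O(\beta)n+\sum_{v\in Q}\big(g(v,S)-\theta\big).
\end{equation}

\medskip\noindent\textbf{Case 1.} $z_0\leq r-2$.

For $v\in Q$, Lemma \ref{order}(i) and (\ref{mean}) give
\[g(v,S)\geq\frac{\EE z_v}{r-2}\geq\theta+\frac{\theta}{r(r-2)}-O(\beta).\]
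Since $\theta>1/(4r)$ and $\beta\ll\rho$, (\ref{gain}) implies (\ref{hall}).

\medskip\noindent\textbf{Case 2.} $r-2<z_0\leq r-1-\zeta$.

All but $O(\rho)n$ vertices are both ordinary and full. For them $b_v$ is uniform on $\{0,\ldots,r-1\}$, so $g(v,S)=(r-1)/r\geq\theta+\zeta/r-O(\eta)$. Since $\rho\ll\zeta$, (\ref{hall}) follows.

\medskip\noindent\textbf{Case 3.} $r-1-\zeta<z_0\leq r-1$.

Let $v\in Q$ have neighbours $u,u'\in I$, and put $F=F_{uv}(\psi(u))$ and $F'=F_{u'v}(\psi(u'))$. Now $b_v$ is uniform on $\{0,\ldots,r-3\}$, and $z_v>r-4$ by (\ref{zv}). Hence
\[g(v,S)\geq1-\frac{\PP(z_v\leq r-3)}{r-2}.\]
If $z_v\leq r-3$, then $F\cup F'$ covers at least $(2-\zeta)m$ vertices of $S$. So
\[|F\cap S|\geq(1-\zeta)m\qquad\text{and}\qquad|F'\cap(S\setminus F)|\geq(1-\zeta)m.\]
By (\ref{forb}) and double counting, at most $|S|/(1-\zeta)$ values of $\psi(u)$ satisfy the first inequality. Given such a value, at most $|S\setminus F|/(1-\zeta)$ values of $\psi(u')$ satisfy the second. Therefore
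\[\PP(z_v\leq r-3)\leq\frac{r-1}{r}\cdot\frac{r-2}{r}+O(\zeta).\]
This gives $g(v,S)\geq\frac{r-1}r+\frac1{r^2}-O(\zeta)\geq\theta+\frac1{2r^2}$, and again (\ref{gain}) implies (\ref{hall}). The theorem is proved.\qed

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{proof12}

Suppose that one of the theorems fails for some $r$. Take a sequence of counterexamples $(H,D)$ with $n\to\infty$ in which the residue $s\in\{0,\ldots,r-1\}$ of $n$ modulo $r$ is constant. Asymptotic notation refers to this sequence. We pass to subsequences freely, and all statements are meant for large $n$.

In the oriented setting put $D'=D$. In the general setting let $D'$ consist of the arcs of $D$ that lie in $2$-cycles. There the hypothesis says that $|F^\pm(x)|\leq\frac12+\frac{n+1}{2r}$, and both sets contain $x$. Thus in both settings
\begin{equation}\label{deg}
\delta^0(D')\geq n-\frac{n+1}{r}\qquad\text{and}\qquad\delta^0(D)\geq n-\frac{\omega n}{r}-1.
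\end{equation}
Theorem \ref{D} now gives the following for every tournament $T$ of order $r$.

\medskip
(a) If $s\leq r-2$, then $D'-L$ has a $T$-factor for every set $L$ of $s$ vertices.

(b) If $s=r-1$, then $D'$ has a $T$-factor after adding a new vertex joined to all others by $2$-cycles.
\medskip

\noindent For (a), note that $\lfloor(n+1)/r\rfloor=(n-s)/r$.

Let $H_0$ be obtained from $H$ by deleting all blocks, and let $h$ be its order. By Theorem \ref{main3}, $h=o(n)$.

\begin{clm}\label{bounded}
In the general setting, $h$ is bounded.
\end{clm}

\begin{proof}
By (a) and (b), $D$ has $(n-s)/r$ disjoint copies of $K_r^*$. Let $Z$ consist of the $s$ uncovered vertices and $(h-s)/r$ of the copies, chosen uniformly at random. Given that $x\in Z$, each of $|F^\pm(x)\cap Z|$ has expectation at most $\omega h/r+O(1)$. Take $\eps$ from Theorem \ref{main3} with $\mu=1$. By Hoeffding's inequality for sampling without replacement, the expected number of $x\in Z$ for which one of these two numbers exceeds $(\omega/r+\eps)h$ is at most $2he^{-\Omega(h)}$. If $h$ is large, some $Z$ therefore has no such vertex. Then $D[Z]$ contains $H_0$ by Theorem \ref{main3}, and $D$ contains $H$, a contradiction.
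\end{proof}

In the general setting, replace each block by a transitive tournament. A copy of this tournament in $D'$ spans a $K_r^*$ in $D$. In the oriented setting, we may assume that each tournament occurs as a block either $o(n)$ or $\Omega(n)$ times, and we add the blocks of the first kind to $H_0$. In both settings, we still have $h=o(n)$ and $h\equiv s\pmod r$. It suffices to find a copy of $H_0$ in $D$ and to partition the remaining vertices into prescribed numbers of copies of tournaments $T_1,T_2,\ldots$ in $D'$. Each prescribed number is $\Omega(n)$.

We first describe the structure of $D'$, as is usual in such extremal arguments \cite{KSS,Tr}. Call a set \emph{sparse} if it has $n/r+o(n)$ vertices and spans $o(n^2)$ arcs of $D'$. Let $p\leq r-1$ be maximum such that, along some subsequence, there are disjoint sparse sets $V_1,\ldots,V_p$. Pass to this subsequence, and put $q=r-p$ and $B=V\setminus(V_1\cup\cdots\cup V_p)$. We call $V_1,\ldots,V_p,B$ the \emph{parts}. By (\ref{deg}), only $o(n^2)$ arcs between different parts are missing from $D'$.

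Say that $B$ \emph{splits} if $q\in\{2,3\}$ and, along some subsequence, $B$ has a partition into $q$ sets of size $n/r+o(n)$, each missing $o(n^2)$ arcs of $D'$. In that case pass to the subsequence and call these $q$ sets the \emph{cells}. Otherwise $B$ is the only cell.

There is a set $E$ of $o(n)$ vertices with the following property. Every vertex outside $E$ is joined by $2$-cycles to all but $o(n)$ vertices of the other parts. If $B$ splits, every vertex of $B\setminus E$ is also so joined to all but $o(n)$ vertices of its cell. These error terms are uniform.

Call $Y\subseteq V$ \emph{large} if $Y\cap E=\emptyset$ and $|Y|=n-o(n)$. Call it \emph{balanced} if $|Y\cap V_i|=|Y|/r$ for all $i$ and $Y$ meets each cell in a multiple of $q$ vertices.

\begin{clm}\label{tile}
Let $Y$ be large and balanced, and let $n_1,n_2,\ldots$ be integers, each $\Omega(n)$, with sum $|Y|/r$. Then $D'[Y]$ has a partition into $n_1$ copies of $T_1$, $n_2$ copies of $T_2$, and so on.
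\end{clm}

\begin{proof}
In this proof all arcs and all sets $F^\pm(x)$ refer to $D'$. Let $T_j'$ be a subtournament of $T_j$ of order $q$. It suffices to partition $Y\cap B$ into $n_j$ copies of $T_j'$ for each $j$. Indeed, for $i=1,\ldots,p$ in turn, we can then match the current copies with the vertices of $Y\cap V_i$ so that each vertex is joined by $2$-cycles to its whole copy. The relevant bipartite graph has equal sides, and each of its vertices has $o(n)$ non-neighbours on the other side, so Hall's theorem applies.

Put $N=|Y\cap B|$. Then $\delta^0(D'[Y\cap B])\geq(1-1/q-o(1))N$. If $q=1$, there is nothing to prove. If $B$ splits, the Hajnal--Szemer\'edi theorem partitions the intersection of $Y$ with each cell into copies of $K_q^*$. So assume that $q\geq2$ and that $B$ does not split. By the choice of $p$, no subsequence has a sparse set inside $B$.

Let $q=2$. We need a perfect matching in the underlying graph of $D'[Y\cap B]$. Suppose that a maximum matching misses $x$ and $x'$. Let $P$ and $P'$ be the sets of matching partners of the neighbours of $x$ and $x'$, respectively. Both have size at least $N/2-o(n)$. As there is no augmenting path, every edge from $P$ to $P'$ belongs to the matching. If $P\cap P'$ contains a vertex, then the degree of that vertex forces $|P\cup P'|\leq N/2+o(n)$, and so $P\cap P'$ is sparse. If $P\cap P'=\emptyset$, the semi-degree condition makes both $P$ and $P'$ almost complete, and so $B$ splits. Both outcomes are excluded.

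Let $q\geq3$. Merge the isomorphic tournaments $T_j'$, adding their multiplicities $n_j$. Partition $Y\cap B$ at random into sets $Y_j$ of sizes $qn_j=\alpha_jN$. By standard concentration inequalities, we may assume the following for all $x$ and $j$:

$\bullet$ $|F^\pm(x)\cap Y_j|=\alpha_j|F^\pm(x)\cap B|+o(n)$;

$\bullet$ the number of arcs in $F^+(x)\cap Y_j$ is $\alpha_j^2$ times the number in $F^+(x)\cap B$, up to $o(n^2)$.

\noindent In particular, $\delta^0(D'[Y_j])\geq(1-1/q-o(1))|Y_j|$. Suppose that, along a subsequence, a set $S\subseteq Y_j$ of size at least $|Y_j|/q$ spans $o(n^2)$ arcs. Some $x\in S$ has $o(n)$ out-neighbours in $S$, so $S$ differs from $F^+(x)\cap Y_j$ in $o(n)$ vertices. Then $F^+(x)\cap B$ is sparse, a contradiction. Hence Theorem \ref{E} applies to every $D'[Y_j]$ with some fixed $\gamma>0$, even after boundedly many vertices are added or removed.

If there is only one set $Y_j$, then Theorem \ref{E}(ii) finishes the proof, because $B$ does not split. Otherwise choose $l$ such that $T_l'$ is not the cyclic triangle. For $j\neq l$, cover all but $O(1)$ vertices of $Y_j$ by Theorem \ref{E}(i), and add the uncovered vertices to $Y_l$. Find the $O(1)$ missing copies greedily in $Y_l$, and apply Theorem \ref{E}(ii) to what remains.
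\end{proof}

The next claim lets us keep a small portion of a given factor and rebuild the rest. A related device is the slack lemma of Gan, Han and Hu \cite{GHH}.

\begin{clm}\label{subfamily}
Every family of disjoint $r$-sets covering $n-o(n)$ vertices of $V$ has a subfamily whose union is large and balanced.
\end{clm}

\begin{proof}
Discard the members that meet $E$. Take a maximal subfamily with balanced union, and let $\mathcal R$ consist of the remaining members. No nonempty subfamily of $\mathcal R$ has a balanced union. Moreover,
\[\sum_{Q\in\mathcal R}(|Q\cap V_i|-1)=o(n)\qquad(1\leq i\leq p).\]
Suppose that $|\mathcal R|=\Omega(n)$ along a subsequence. The \emph{type} of $Q$ is the vector $\tau=(|Q\cap V_i|)_{i\leq p}$. We may assume that the proportion of members of each type $\tau$ tends to a limit $\alpha_\tau$. Then $(\alpha_\tau)$ is a nonzero nonnegative solution of the rational system $\sum_\tau\alpha_\tau(\tau_i-1)=0$, $1\leq i\leq p$. So this system has a nonzero nonnegative integer solution $(a_\tau)$ supported on the types with $\alpha_\tau>0$. Taking $qa_\tau$ members of each type $\tau$ gives a balanced union, a contradiction. Thus $|\mathcal R|=o(n)$.
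\end{proof}

In the oriented setting let $J$ be obtained from $H_0$ by adding the reverse of each arc. In the general setting let $J=H_0$. In both cases $u$ and $v$ are joined by $2w(u,v)$ arcs of $J$, and $\Delta(J)\leq2r-2$.

\begin{clm}\label{place}
Let $(I_1,\ldots,I_p,R)$ be a $(p,q)$-partition of $J$, let $B'$ be a cell, and let $Y$ be large. Then $H_0$ has an embedding in $D[Y]$ that maps $R$ into $B'$ and each $I_i$ into $V_i$.
\end{clm}

\begin{proof}
Order $R$ so that each vertex has weight at most $q-\frac12$ to its predecessors, and embed it greedily. If $B'=B$, then by (\ref{deg}) the predecessors forbid at most $(q-\frac12)n/r+O(1)$ of the $qn/r+o(n)$ vertices of $Y\cap B$. If $B$ splits, they forbid $o(n)$ vertices of $B'$. As $h=o(n)$, an unused vertex is always available.

Now treat $I_1,\ldots,I_p$ in turn. In the oriented setting $I_i$ is independent. The embedded neighbours of a vertex of $I_i$ forbid only $o(n)$ vertices of $V_i$, so we continue greedily.

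In the general setting $h$ is bounded by Claim \ref{bounded}. So all but $o(n)$ vertices of $Y\cap V_i$ are joined by $2$-cycles to every image chosen so far. By (\ref{deg}), $D[V_i]$ has at least $(\frac12-o(1))|V_i|^2$ arcs, and it has only $o(n^2)$ $2$-cycles. Hence all but $o(n^2)$ pairs in $V_i$ are adjacent in $D$. By Tur\'an's theorem the available vertices contain a tournament of order $2^h$, and so a transitive tournament of order $h$. The acyclic set $I_i$ embeds in it.
\end{proof}

We now construct a large set $Y'$ such that $D'-Y'$ has a $T_1$-factor, together with a copy of $H_0$ in $D[Y']$ whose deletion from $Y'$ leaves a balanced set. That factor has only $o(n)$ members, so Claim \ref{tile} then supplies all the remaining tournaments. This embeds $H$ in $D$ and gives the desired contradiction.

\medskip\noindent\textbf{Case 1.} $s\leq r-2$.

Write $h=rk+s$. Apply Lemma \ref{partition}(i) to the disjoint union of $J$ and $K_{r-s}^*$, which has order $r(k+1)$. The added complete digraph has at most one vertex in each acyclic set and at most $q$ vertices in the degenerate set. Deleting it gives a $(p,q)$-partition of $J$ with $|I_i|\geq k$ for all $i$ and $|R|\geq qk$.

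Fix a cell $B'$. Let $L\subseteq V\setminus E$ consist of $|I_i|-k$ vertices of each $V_i$ and $|R|-qk$ vertices of $B'$. Then $|L|=s$, so $D'-L$ has a $T_1$-factor by (a). Claim \ref{subfamily} gives a large balanced union $Y$ of its members. Put $Y'=Y\cup L$ and embed $H_0$ in $D[Y']$ by Claim \ref{place}. Compared with $Y$, the remaining set has $k$ fewer vertices in each $V_i$ and $qk$ fewer in $B'$. So it is balanced.

\medskip\noindent\textbf{Case 2.} $s=r-1$.

Write $h=rk-1$. Take the $T_1$-factor given by (b), and apply Claim \ref{subfamily} to its members that avoid the new vertex. This gives a large balanced set $Y$. By (\ref{deg}), at least $n-(r-1)(n+1)/r=\Omega(n)$ vertices of $D'$ can replace the new vertex in its copy of $T_1$. Choose such a vertex $y\in Y$ and put $Y'=Y-y$. Then $D'-Y'$ has a $T_1$-factor.

If $y\in B$, let $B'$ be its cell and take the partition of $J$ from Lemma \ref{partition}(i), in which $|R|=qk-1$. If $y\in V_i$, let $B'$ be any cell and take the partition from Lemma \ref{partition}(ii), numbered so that $|I_i|=k-1$. Embed $H_0$ in $D[Y']$ by Claim \ref{place}. Together with $y$, its image has $k$ vertices in each of $V_1,\ldots,V_p$ and $qk$ vertices in $B'$. So the remaining set is balanced. This completes the proof of both theorems.\qed

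\section{Remark}\label{remark}

We show that both degree conditions are sharp for every large $n$, by adapting the standard example for Conjecture \ref{BEC}. Write $n=rk+s$ with $0\leq s<r$. Let $G$ be the disjoint union of $k$ copies of $K_r$ and one $K_s$, and put $a=\lfloor(n+1)/r\rfloor+1$. Then $G$ does not have $r-1$ disjoint independent sets of size $a$. Indeed, if $s\leq r-2$, then $a=k+1$ and each such set needs a vertex of $K_s$. If $s=r-1$, then $a=k+2$ exceeds the independence number of $G$.

Let $D_1$ be obtained from $K_n^*$ by deleting all arcs inside $r-1$ disjoint sets of size $a$. It contains no orientation of $G$. Its minimum semi-degree $n-a$ is the largest integer below the bound of Theorem \ref{main1} with $\Delta=r-1$.

Let $b$ be the least integer with $2b-1\geq a$. Let $D_2$ be obtained from $K_n^*$ by replacing $r-1$ disjoint complete subdigraphs of order $2b-1$ with regular tournaments. It does not contain the digraph obtained from $G$ by turning every edge into a $2$-cycle. Its minimum semi-degree $n-b$ is the largest integer below the bound of Theorem \ref{main2} with $d=r-1$.

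Our proofs need $n$ to be large in terms of the maximum degree. Removing this assumption from Theorem \ref{main1} would prove Conjecture \ref{BEC} in full. It is also natural to ask whether Theorem \ref{main2} has a version for the total degree. For cycle-factors, the bound below with $d=1$ is the bound $(3n-3)/2$ conjectured by H.~Wang \cite{HW}.

\begin{prob}
Let $n$ be large in terms of $d$. Does every digraph $D$ of order $n$ with $\delta(D)\geq\frac{(2d+1)n-d-2}{d+1}$ contain every digraph of order $n$ whose in-degrees and out-degrees are at most $d$?
\end{prob}

\end{document}
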